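\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{A short proof of the critical behavior of the weakly pinned free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolthausen and Velenik determined how the variance ($d=2$) and the mass ($d\geq2$) of the $\delta$-pinned Gaussian free field behave as the pinning strength tends to zero. We give a short, self-contained proof of both results under the same hypotheses. The two-scale analysis of the pinned sites is replaced by a self-consistent inequality for one conditional probability, and the deviation estimates for the range of a random walk by two first-moment bounds. The proof also gives the second term of the variance, with a bounded error. The estimates on the pinned sites cover convex interactions and square-well pinning.
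\end{abstract}

\section{Introduction}

A two-dimensional interface with continuous heights is rough, but any reward for touching a fixed plane, however small, makes it flat. When the reward is removed, both the width of the interface and its correlation length diverge. This depinning transition is a simpler relative of critical wetting, and one of the few transitions of a two-dimensional interface whose critical behavior is known rigorously outside a mean-field regime; see \cite{Ve} for a survey.

Let $d\geq2$, and let $p$ be the step distribution of a symmetric irreducible random walk on $\Z^d$ with
\begin{equation}\label{moment}
\sum_x p(x)|x|^{2+\delta}<\infty\qquad\text{for some }\delta\in(0,1].
\end{equation}
Let $V\not\equiv0$ be even, convex and $C^2$, with $V(0)=0$, and set $H(\phi)=\frac12\sum_{x,y}p(x-y)V(\phi_x-\phi_y)$. For $\Lambda\Subset\Z^d$ and $\beta>0$, the field with $\delta$-pinning of strength $\eps>0$ is
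\begin{equation}\label{model}
\mu^\eps_\Lambda(\dd\phi)=\frac1{Z^\eps_\Lambda}\,e^{-\beta H(\phi)}\prod_{x\in\Lambda}\bigl(\dd\phi_x+\eps\delta_0(\dd\phi_x)\bigr)\prod_{x\notin\Lambda}\delta_0(\dd\phi_x).
\end{equation}
For $\eps=0$ we write $\mu_\Lambda$ and $Z_\Lambda$. The Gaussian case is $V(t)=t^2/2$. Square-well pinning, with parameters $a,b>0$, is obtained by reweighting $\mu_\Lambda$ with $\exp(b\,\#\{x\in\Lambda:|\phi_x|\leq a\})$.

Localization by an arbitrarily weak potential in $d=2$ was established in \cite{DMRR,BB,DV,IV}. Bolthausen and Velenik \cite{BV} then found the dependence of the variance and of the mass on $\eps$ in the Gaussian case. Their proof has two difficult parts. The first is a sharp upper bound on the probability that a given set contains no pinned site. It is proved for unions of cells, then transferred to a second, larger scale, and finally to arbitrary sets. Schweiger \cite{Sc}, who adapted it to the membrane model, streamlines this argument but keeps the two scales. The second part concerns the range of the random walk. It requires a moderate deviation bound, obtained from Talagrand's concentration inequality, and estimates for bridges, obtained from first-return and saddle-point asymptotics.

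The aim of this paper is to show that both parts can be avoided. There are three ingredients.

First, order the sites lexicographically, and let $q$ be the smallest value of the odds that a site is pinned, given that some set of earlier sites is not. By the chain rule, a set $B$ is free of pinned sites with probability at most $(1+q)^{-|B|}$. The same bound holds for sets of later sites under the conditioning that realizes the minimum. Under this conditioning there is therefore probably a pinned site within distance about $1/q$, so the local variance is at most of order $\log(1/q)$. This gives $q\geq c\eps/\sqrt{\log(1/q)}$, which is the sharp bound.

Second, if $R_n$ is the number of sites visited by the walk up to time $n$, we only need upper bounds on $\rE R_n$ and $\rE[1/R_n]$. Each takes two lines.

Third, to prove exponential decay we cut the walk at record times of one coordinate. The pieces are independent, and by symmetry each has a good chance of visiting many new sites.

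Several steps come from \cite{BV}, and are reproved here: the reduction to a walk among obstacles, the use of the FKG inequality for the thermodynamic limit and the existence of the mass, the easier bounds on the pinned sites (points 2 and 3 of Theorem~\ref{thm:pinned}), and the splitting of the series for the variance at an $\eps$-dependent time. Conditioning on an empty lexicographic past appears in the work of Liggett and Steif \cite{LS} on domination of FKG measures. Slab decompositions are a standard tool for walks in random potentials; see for instance \cite{KMZ}. We have not seen the self-consistent bound on $q$ before.

Section~\ref{sec:results} states the results. Section~\ref{sec:pinned} treats the pinned sites, Section~\ref{sec:var} the variance and Section~\ref{sec:mass} the mass. The existence of the mass is shown in Appendix~\ref{app:mass}, and the elementary random walk estimates are proved in Appendix~\ref{app:rw}. Appendix~\ref{app:convex} is needed only for non-Gaussian interactions and for the square well.

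\section{Results}\label{sec:results}

Let $(X_n)$ be the walk with steps $p$, started at $0$ unless indicated otherwise, let $p_n$ be the law of $X_n$, and let $\cQ$ be the covariance matrix of $p$. We write $X_{[m,n]}=\{X_m,\dots,X_n\}$ and
\[
R_n=|X_{[0,n]}|,\qquad g_n=\sum_{k=0}^np_k(0),\qquad G_D(x,y)=\sum_{n\geq0}\rP_x\bigl(X_n=y,\ X_{[0,n]}\subset D\bigr).
\]
For Gaussian $V$, the measure $\mu_D$ is centered Gaussian with covariance $G_D/\beta$. The constants $c,C,\eps_0,\dots$ are positive and depend only on $p$ and $d$, unless another dependence is shown. Those without an index may change from line to line.

The two main theorems concern Gaussian $V$ and $\delta$-pinning. They refer to the limit $\mu^\eps$ of $\mu_\Lambda^\eps$ as $\Lambda\nearrow\Z^d$, constructed in Proposition~\ref{prop:limit} below. We put $\bar\eps=\sqrt\beta\,\eps$.

\begin{theorem}\label{thm:var}
Let $d=2$. For $0<\bar\eps<\eps_0$,
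\[
\left|\,\beta\,\mu^\eps(\phi_0^2)-\frac{|\log\bar\eps|+\frac32\log|\log\bar\eps|}{2\pi\sqrt{\det\cQ}}\,\right|\leq C .
\]
\end{theorem}

The mass in the direction $x\in\mathbb S^{d-1}$ is
\[
m_\eps(x)=-\lim_{k\to\infty}\frac1k\log\mu^\eps(\phi_0\phi_{[kx]}),
\]
where the integer part is taken in each coordinate.

\begin{theorem}\label{thm:mass}
Assume that $\sum_xp(x)e^{\gamma|x|}<\infty$ for some $\gamma>0$. For $0<\bar\eps<\eps_0$ and every $x\in\mathbb S^{d-1}$, the limit $m_\eps(x)$ exists, and
\begin{align*}
c\,\bar\eps^{1/2}|\log\bar\eps|^{-3/4}&\leq m_\eps(x)\leq C\,\bar\eps^{1/2}|\log\bar\eps|^{-3/4}&&\text{if }d=2,\\
c\,\bar\eps^{1/2}&\leq m_\eps(x)\leq C\,\bar\eps^{1/2}&&\text{if }d\geq3.
\end{align*}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:mass} is Theorem 2.3 of \cite{BV}. Theorem~\ref{thm:var} sharpens Theorem 2.2 there, which has the leading term with an error $O(\log|\log\bar\eps|)$. (By scaling, that error must be read with a factor $1/\beta$, as here.) In particular, the order of that error cannot be improved.
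\end{remark}

\begin{remark}\label{rem:scale}
Replacing $(p,\beta)$ by $(\frac12(p+\delta_0),2\beta)$ changes neither the model nor, for $d=2$, the product $\beta\sqrt{\det\cQ}$. Multiplying the heights by $\sqrt\beta$ turns $(\beta,\eps,a)$ into $(1,\sqrt\beta\eps,\sqrt\beta a)$ and preserves bounds on $V''$. Our statements are stable under these changes, up to the values of the constants. \emph{From now on $\beta=1$ and $p(0)\geq1/2$.}
\end{remark}

We now describe the pinned sites. Expanding the product over $\Lambda$ in \eqref{model} shows that $\mu^\eps_\Lambda$ is the mixture of the measures $\mu_{\Lambda\setminus A}$, $A\subset\Lambda$, with weights
\[
\nu_\Lambda(A)\propto\eps^{|A|}Z_{\Lambda\setminus A}.
\]
In the same way, the square-well measure is the mixture of the measures $\mu_\Lambda(\,\cdot\mid|\phi_y|\leq a\ \forall y\in A)$ with weights
\[
\nu_\Lambda(A)\propto(e^b-1)^{|A|}\mu_\Lambda(|\phi_y|\leq a\ \forall y\in A).
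\]
For the square well we set $\eps=2a(e^b-1)$, and for $\delta$-pinning $a=0$. The set of pinned sites $\cA$ has law $\nu_\Lambda$, and $\cD=\Lambda\setminus\cA$ is the set of free sites. The odds that $x$ is pinned, given $\cA\setminus\{x\}=A$, are
\[
w_x(A)=\nu_\Lambda(A\cup\{x\})/\nu_\Lambda(A),\qquad x\in\Lambda\setminus A .
\]
Finally, let
\[
\ell=\begin{cases}|\log\eps|&\text{if }d=2,\\ 1&\text{if }d\geq3,\end{cases}\qquad\qquad s=\frac{\eps}{a+\sqrt\ell}.
\]

The next statement corresponds to Theorem 2.4 of \cite{BV}. Other bounds on $V''$ are reduced to those below by moving a constant from $V$ to $\beta$ and using Remark~\ref{rem:scale}.

\begin{theorem}\label{thm:pinned}
Consider either type of pinning, with $\eps<\eps_0$, and let $B\subset\Lambda\Subset\Z^d$.
\begin{enumerate}
\item If $V''\geq1$, then $\nu_\Lambda(\cA\cap B=\emptyset)\leq e^{-cs|B|}$.
\item If $V''\leq1$, $\alpha>0$ and $\operatorname{dist}(B,\Z^d\setminus\Lambda)>\eps^{-\alpha}$, then $\nu_\Lambda(\cA\cap B=\emptyset)\geq e^{-C(\alpha)s|B|}$.
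\item If $V''\leq1$, then $w_x(A)\leq C\eps/(1+a)$ for all $x$ and $A$. If $V''\geq1$ and $d\geq3$, then $w_x(A)\geq c\eps/(1+a)$ for all $x$ and $A$.
\end{enumerate}
\end{theorem}

In \cite{BV}, point 2 is stated for Gaussian $V$ only. That this restriction can be lifted is already noted in \cite{Ve}. For the main theorems, the reader may take $V(t)=t^2/2$ and $a=0$ throughout. They are deduced from the following consequence of Theorem~\ref{thm:pinned}.

\begin{proposition}\label{prop:limit}
Consider Gaussian $V$ and $\delta$-pinning, with $\eps<\eps_0$. As $\Lambda\nearrow\Z^d$, the finite-dimensional marginals of $\mu^\eps_\Lambda$ converge weakly, together with all moments, to those of a measure $\mu^\eps$. For finite $B$, the limit $\Pi(B)=\lim_\Lambda\nu_\Lambda(B\subset\cD)$ exists. It is translation invariant and nonincreasing in $B$, and
\begin{gather}
\Pi(B\cup B')\geq\Pi(B)\Pi(B'),\qquad e^{-C_0s|B|}\leq\Pi(B)\leq e^{-c_0s|B|},\label{Pi}\\
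\mu^\eps(\phi_0\phi_x)=\sum_{n\geq0}\rE\bigl[\Pi(X_{[0,n]});\,X_n=x\bigr].\label{cov}
\end{gather}
\end{proposition}

Both theorems are governed by the time that the walk needs to visit about $1/s$ sites. With $a=0$, let
\[
N=\lceil K\ell/s\rceil=\lceil K\ell^{3/2}/\eps\rceil .
\]
By Lemma~\ref{lem:green}, $g_N/\ell$ lies between two positive constants that do not depend on $K$, once $\eps$ is small enough depending on $K$. By Lemma~\ref{lem:range} and $e^{-t}\leq1/t$, we have $\rE e^{-c_0sR_N}\leq2g_N/(c_0sN)\leq C/K$ and $\rE R_N\leq3N/g_N$. We can thus fix $K$, depending only on $p$ and $d$, so that for small $\eps$
\begin{equation}\label{scale}
\rE e^{-c_0sR_N}\leq\tfrac12,\qquad s\,\rE R_N\leq C .
\end{equation}
Theorem~\ref{thm:var} then says that $\mu^\eps(\phi_0^2)=g_N+O(1)$, and Theorem~\ref{thm:mass} that $m_\eps$ is of order $N^{-1/2}$.

\section{The pinned sites: Proof of Theorem~\ref{thm:pinned}}\label{sec:pinned}

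\subsection{One-site odds, and proof of point 3}

\begin{lemma}\label{lem:odds}
Let $x\in D=\Lambda\setminus A$. Then
\[
w_x(A)\geq\frac{c\,\eps}{a+\sqrt{G_D(x,x)}}\ \text{ if }V''\geq1,\qquad w_x(A)\leq\frac{C\,\eps}{a+\sqrt{G_D(x,x)}}\ \text{ if }V''\leq1 .
\]
\end{lemma}

\begin{proof}
For $\delta$-pinning, $w_x(A)=\eps Z_{D\setminus\{x\}}/Z_D$ is $\eps$ times the density of $\phi_x$ at $0$ under $\mu_D$. In the Gaussian case this gives
\begin{equation}\label{odds}
w_x(A)=\eps\,\bigl(2\pi G_D(x,x)\bigr)^{-1/2}.
\end{equation}
The other cases are treated in Appendix~\ref{app:convex}.
\end{proof}

Point 3 follows, since $G_D(x,x)\geq1$ always, and $G_D(x,x)\leq C$ when $d\geq3$.

Write $\nu=\nu_\Lambda$ and $\Omega_B=\{\cA\cap B=\emptyset\}$. For $x\in\Lambda\setminus B$, split $\Omega_B$ according to whether $x$ is pinned. This gives
\begin{equation}\label{chain}
\frac{\nu(\Omega_B)}{\nu(\Omega_{B\cup\{x\}})}=1+r(x,B),\qquad r(x,B):=\nu\bigl(w_x(\cA)\bigm|\Omega_{B\cup\{x\}}\bigr).
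\end{equation}
For $d\geq3$, points 1 and 2 follow from point 3 by applying \eqref{chain} to the sites of $B$ one at a time. In the next two subsections, $d=2$.

\subsection{Proof of point 1}

Order $\Z^2$ lexicographically, and write $B\prec I$ if every site of $B$ precedes every site of $I$. Let
\[
q=\min\bigl\{r(x,B):\ x\in\Lambda,\ B\subset\Lambda,\ B\prec\{x\}\bigr\}.
\]
Since $\Lambda$ is finite, the minimum is attained and $q>0$. Applying \eqref{chain} to the sites of $I$ in increasing order, we get
\begin{equation}\label{self}
\nu(\Omega_I\mid\Omega_B)\leq(1+q)^{-|I|}\qquad\text{for all }B,I\subset\Lambda\text{ with }B\prec I .
\end{equation}
In view of the case $B=\emptyset$, it suffices to show that $q\geq cs$. We may assume $q<1$.

Let $(x,B)$ attain the minimum. Put $k=\lceil1/q\rceil$ and $I=\{x+je_1:1\leq j\leq k\}$, so that $B\cup\{x\}\prec I$. Then
\[
\nu\bigl(I\subset\cD\bigm|\Omega_{B\cup\{x\}}\bigr)\leq(1+q)^{-k}\leq\tfrac12 .
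\]
Indeed, this is \eqref{self} if $I\subset\Lambda$, and otherwise the left-hand side is zero. When $I\not\subset\cD$, some site within distance $k$ of $x$ lies outside $\cD$, and \eqref{Gup} gives $G_\cD(x,x)\leq C\log(2+k)\leq C\log(4/q)$. By Lemma~\ref{lem:odds},
\begin{equation}\label{key}
q=r(x,B)\geq\frac{c\,\eps}{a+\sqrt{\log(4/q)}} .
\end{equation}
If $\log(4/q)\leq a^2$, this gives $q\geq cs$. Otherwise it gives $c\eps\leq2q\sqrt{\log(4/q)}\leq4\sqrt q$, so that $\log(4/q)\leq C\ell$. Inserting this in \eqref{key}, we again obtain $q\geq cs$. \qed

\subsection{Proof of point 2}

We may assume $\alpha\leq1/3$. Let $\rho=\eps^{-\alpha}$, $x\in B$ and $B'\subset B\setminus\{x\}$, and condition on $\Omega_{B'\cup\{x\}}$. By point 3, each site is pinned with conditional probability at most $C\eps$. So the ball of radius $\rho$ around $x$ is contained in $\cD$, except on an event of conditional probability at most $C\rho^2\eps\leq C\eps^{1/3}$. When it is contained in $\cD$, \eqref{Glow} gives $G_\cD(x,x)\geq c\alpha\ell$. By Lemma~\ref{lem:odds} and point 3,
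\[
r(x,B')\leq\frac{C\eps}{a+\sqrt{\alpha\ell}}+\frac{C\eps^{4/3}}{1+a}\leq C(\alpha)s .
\]
It remains to apply \eqref{chain} to the sites of $B$ one at a time. \qed

\subsection{Proof of Proposition~\ref{prop:limit}}

By \eqref{odds}, $w_x(A)$ is nondecreasing in $A$. This is the lattice condition $\nu(A\cup A')\nu(A\cap A')\geq\nu(A)\nu(A')$, under which increasing functions of $\cD$ are positively correlated \cite{FKG}. For $\Lambda\subset\Lambda'$, the law of $\cD$ under $\nu_\Lambda$ is its law under $\nu_{\Lambda'}$ conditioned on the decreasing event $\{\cD\subset\Lambda\}$. Hence $\nu_\Lambda(F(\cD))$ is nondecreasing in $\Lambda$ for every increasing $F$. In particular, $\Pi(B)=\sup_\Lambda\nu_\Lambda(B\subset\cD)$ exists and is translation invariant. The inequalities \eqref{Pi} follow from positive correlation and Theorem~\ref{thm:pinned}.

By \eqref{Gup}, the event $G_\cD(x,x)>C\log(2+k)$ forces $x+e_1,\dots,x+ke_1\in\cD$, which has probability at most $e^{-c_0sk}$. Therefore
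\begin{equation}\label{moments}
\sup_{\Lambda,x}\nu_\Lambda\bigl(G_\cD(x,x)^j\bigr)<\infty\qquad\text{for every }j\geq1,
\end{equation}
and all moments of $\phi_x$ are bounded uniformly in $\Lambda$. For finitely supported $t$, the characteristic function $\mu^\eps_\Lambda(e^{i\langle t,\phi\rangle})=\nu_\Lambda(e^{-\langle t,G_\cD t\rangle/2})$ is monotone in $\Lambda$, because the variance $\langle t,G_Dt\rangle$ increases with $D$. This proves the convergence. Finally,
\[
\mu_\Lambda^\eps(\phi_0\phi_x)=\nu_\Lambda\bigl(G_\cD(0,x)\bigr)=\sum_{n\geq0}\rE\bigl[\nu_\Lambda(X_{[0,n]}\subset\cD);\,X_n=x\bigr],
\]
and \eqref{cov} follows by monotone convergence. \qed

\section{The variance: Proof of Theorem~\ref{thm:var}}\label{sec:var}

Here $d=2$, so $\log N=\ell+\frac32\log\ell+O(1)$ and $sN/\log N$ lies between two positive constants. By \eqref{gn}, it suffices to prove that $\mu^\eps(\phi_0^2)=g_N+O(1)$. We use \eqref{cov}, and write $k=\lfloor n/2\rfloor$.

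\subsection{Proof of the upper bound}

The terms with $n\leq N$ contribute at most $g_N$. For $n>N$, we use $\Pi(X_{[0,n]})\leq e^{-c_0sR_k}\leq1/(c_0sR_k)$, the Markov property at time $k$, and Lemmas~\ref{lem:green} and~\ref{lem:range}:
\[
\rE\bigl[\Pi(X_{[0,n]});X_n=0\bigr]\leq\frac{\rE[1/R_k]}{c_0s}\,\sup_yp_{n-k}(y)\leq\frac{C\log n}{sn^2}.
\]
The sum over $n>N$ is at most $C\log N/(sN)\leq C$. \qed

\subsection{Proof of the lower bound}

We have $R_n\leq|X_{[0,k]}|+|X_{[n-k,n]}|$. On $\{X_n=0\}$ the two terms have the same law, by time reversal. So, by the same two lemmas,
\[
\rE[R_n;X_n=0]\leq2\,\rE R_k\,\sup_yp_{n-k}(y)\leq\frac C{\log(n+2)} .
\]
Since $\Pi(X_{[0,n]})\geq1-C_0sR_n$, the terms with $n\leq N$ contribute at least
\[
g_N-Cs\sum_{n\leq N}\frac1{\log(n+2)}\geq g_N-\frac{CsN}{\log N}\geq g_N-C .
\]
The remaining terms are nonnegative. \qed

\section{The mass: Proof of Theorem~\ref{thm:mass}}\label{sec:mass}

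For $x\in\Z^d$, let $T_x=\inf\{n\geq0:X_n=x\}$, and let
\[
u(x)=\rE\bigl[\Pi(X_{[0,T_x]});\,T_x<\infty\bigr]>0
\]
be the probability of reaching $x$ without meeting a pinned site. In Appendix~\ref{app:mass} we check that
\begin{equation}\label{super}
u(x+y)\geq u(x)u(y),
\end{equation}
that the mass exists, and that it is the exponential decay rate of $u$. Since $N^{-1/2}$ is of order $\eps^{1/2}\ell^{-3/4}$, it suffices to prove that
\begin{equation}\label{goal}
c(\eps)\,e^{-C|x|/\sqrt N}\leq u(x)\leq C\,e^{-c|x|/\sqrt N}\qquad(x\in\Z^d\setminus\{0\}).
\end{equation}

\subsection*{Proof of the upper bound on the mass}

By the central limit theorem there is $c_1>0$ such that $\rP(|X_N-y|\leq\sqrt N)\geq2c_1$ for all large $N$ and all $y\in\R^d$ with $|y|\leq2\sqrt N$. (After rescaling by $\sqrt N$, each of these balls contains one of finitely many fixed balls of radius $1/2$.) By Markov's inequality, $\rP(R_N>\rE R_N/c_1)\leq c_1$. Hence, by \eqref{Pi} and \eqref{scale}, for all such $y$,
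\[
\rE\bigl[\Pi(X_{[0,N]});\,|X_N-y|\leq\sqrt N\bigr]\geq c_1e^{-C_0s\,\rE R_N/c_1}\geq c_2 .
\]
Let $k=\lceil|x|/\sqrt N\rceil$, and require that $|X_{jN}-jx/k|\leq\sqrt N$ for $j=1,\dots,k$. Each target $jx/k$ is then within $2\sqrt N$ of the preceding position $X_{(j-1)N}$. The first inequality in \eqref{Pi} and the Markov property give
\[
c_2^{\,k}\leq\rE\bigl[\Pi(X_{[0,kN]});\,|X_{kN}-x|\leq\sqrt N\bigr]\leq\sum_{|z|\leq\sqrt N}u(x-z)\leq u(x)\sum_{|z|\leq\sqrt N}\frac1{u(z)},
\]
where the last step is \eqref{super}. The last sum does not depend on $x$, so this is the first inequality in \eqref{goal}. \qed

\subsection*{Proof of the lower bound on the mass}

Let $S_n$ be a coordinate of $X_n$, with the coordinate and its sign chosen so that its value at $x$ is $L=\|x\|_\infty$. This is a symmetric, nondegenerate walk on $\Z$ with an exponential moment. Define $\sigma_0=0$ and, for $j\geq1$,
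\begin{align*}
\sigma_j&=\min\Bigl\{n>\sigma_{j-1}+N:\ S_n>\max_{i\leq\sigma_{j-1}+N}S_i\Bigr\},\qquad\Delta_j=S_{\sigma_j}-S_{\sigma_{j-1}},\\
Y_j&=\bigl|\{X_n:\ \sigma_{j-1}\leq n\leq\sigma_{j-1}+N,\ S_n\geq S_{\sigma_{j-1}}\}\bigr| .
\end{align*}
The $\sigma_j$ are a.s.\ finite stopping times at which $S$ attains a strict record. So the maximum defining $\sigma_j$ may be restricted to $i\geq\sigma_{j-1}$, and the pairs $(Y_j,\Delta_j)$ are i.i.d. The sites counted by $Y_j$ lie in the slab $\{S_{\sigma_{j-1}}\leq S<S_{\sigma_j}\}$, and these slabs are disjoint. If $S_{\sigma_k}\leq L$, then $T_x\geq\sigma_k$, so at least $Y_1+\dots+Y_k$ sites are visited by time $T_x$. Thus, for every $k\geq0$,
\begin{equation}\label{split}
u(x)\leq\bigl(\rE e^{-c_0sY_1}\bigr)^k+\rP(S_{\sigma_k}>L)\leq\bigl(\rE e^{-c_0sY_1}\bigr)^k+e^{-L/\sqrt N}\bigl(\rE e^{\Delta_1/\sqrt N}\bigr)^k .
\end{equation}

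\begin{lemma}
There is a constant $C_1\geq e$ such that, for small $\eps$, $\rE e^{-c_0sY_1}\leq3/4$ and $\rE e^{\Delta_1/\sqrt N}\leq C_1$.
\end{lemma}

\begin{proof}
Let $Y'$ be the number of sites of $X_{[0,N]}$ in the half-space $\{S\leq0\}$. By symmetry $Y'$ has the law of $Y_1$, and $Y_1+Y'\geq R_N$. Since $t+t'\leq1+tt'$ for $t,t'\in[0,1]$, \eqref{scale} gives
\[
2\,\rE e^{-c_0sY_1}\leq1+\rE e^{-c_0sR_N}\leq\tfrac32 .
\]

Next, let $M=\max_{n\leq N}S_n$. Doob's $L^2$ inequality for the submartingale $e^{S_n/(2\sqrt N)}$ gives $\rE e^{M/\sqrt N}\leq4\,\rE e^{S_N/\sqrt N}\leq C$. To bound the overshoot $\Delta_1-M$, condition on $S_0,\dots,S_N$, and let $G'$ be the Green function of $S$ killed when it exceeds $M$. For $i\geq0$, the strong Markov property and \eqref{Gone} give
\[
G'(S_N,M-i)\leq G'(M-i,M-i)\leq C(i+1).
\]
Decomposing according to the position before the last jump, we get, for $t\geq1$,
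\[
\rP(\Delta_1-M=t\mid S_0,\dots,S_N)=\sum_{i\geq0}G'(S_N,M-i)\,\rP(S_1=t+i)\leq Ce^{-\gamma t}.
\]
The second claim follows as soon as $N^{-1/2}\leq\gamma/2$.
\end{proof}

Take $k=\lfloor L/(2\sqrt N\log C_1)\rfloor$ in \eqref{split}. Then $u(x)\leq(3/4)^k+e^{-L/(2\sqrt N)}$, which gives the second inequality in \eqref{goal}. \qed

\appendix

\section{Existence of the mass}\label{app:mass}

On $\{T_x<\infty\}$, let $T'$ be the first time $n\geq T_x$ with $X_n=x+y$. If $T'<\infty$, then $T_{x+y}\leq T'$, so
\[
\Pi(X_{[0,T_{x+y}]})\geq\Pi(X_{[0,T_x]})\,\Pi(X_{[T_x,T']}).
\]
The strong Markov property and translation invariance give \eqref{super}.

Now let $x\in\mathbb S^{d-1}$ and $b_k=-\log u([kx])\geq0$. The vector $[(k+l)x]-[kx]-[lx]$ stays in a bounded set, so $b_{k+l}\leq b_k+b_l+C(\eps)$. By Fekete's lemma, $b_k/k$ has a finite limit.

It remains to compare $u$ with the covariance. For $y\in\Z^d$, put $u_D(y)=\rP(T_y<\infty,\,X_{[0,T_y]}\subset D)$. Then $G_D(0,y)=u_D(y)G_D(y,y)$, and $\nu_\Lambda(u_\cD(y))$ increases to $u(y)$. Moreover $u_D(y)\leq1$, and $G_D(y,y)\geq1$ for $y\in D$. H\"older's inequality and \eqref{moments} therefore give, for every $\eta\in(0,1)$,
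\[
u(y)\leq\mu^\eps(\phi_0\phi_y)\leq C(\eps,\eta)\,u(y)^{1-\eta}.
\]
Letting $k\to\infty$ and then $\eta\to0$, we find that $m_\eps(x)$ exists and equals $\lim_kb_k/k$. \qed

\section{Some random walk estimates}\label{app:rw}

The facts in this appendix are classical. We include their proofs.

\subsection{Green functions}

Let $\cE(h)=\frac12\sum_{y,z}p(y-z)(h(y)-h(z))^2$. For finite $D$, the matrix $G_D$ is the inverse of the matrix of $\cE$ on functions vanishing outside $D$. Hence, for $x\in D$,
\begin{equation}\label{var}
G_D(x,x)=\sup\bigl\{h(x)^2/\cE(h):\ h\not\equiv0\text{ with finite support in }D\bigr\}.
\end{equation}
This extends to infinite $D$ by monotone convergence, and it holds for every nondegenerate symmetric walk.

Apply it to the walk $S$ of Section~\ref{sec:mass}, with $D=(-\infty,M]$. Fix $v\geq1$ with $\rP(S_1=v)>0$. The path that starts at $M-i$ and takes steps $v$ leaves $D$ after at most $i+1$ steps. The Cauchy--Schwarz inequality along this path gives
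\begin{equation}\label{Gone}
G'(M-i,M-i)\leq(i+1)/\rP(S_1=v).
\end{equation}

\begin{lemma}\label{lem:green}
We have $\sup_yp_n(y)\leq Cn^{-d/2}$. In particular, $G_D(x,x)\leq\sup_ng_n\leq C$ if $d\geq3$. If $d=2$, then for $n\geq1$
\begin{equation}\label{gn}
g_n=\frac{\log n}{2\pi\sqrt{\det\cQ}}+O(1),
\end{equation}
and for $\rho\geq1$
\begin{equation}\label{Glow}
G_D(x,x)\geq c\log\rho\qquad\text{if }D\supset\{y:|y-x|\leq\rho\}.
\end{equation}
For all $d\geq2$,
\begin{equation}\label{Gup}
G_D(x,x)\leq C\log(2+|x-y|)\qquad\text{if }y\notin D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat p$ be the characteristic function of $p$. By \eqref{moment}, $\hat p(\theta)=1-\frac12\theta\cdot\cQ\theta+O(|\theta|^{2+\delta})$. By irreducibility and $p(0)\geq\frac12$, we have $0\leq\hat p(\theta)\leq e^{-c|\theta|^2}$ on $[-\pi,\pi]^d$. Fourier inversion gives the bound on $p_n$. Moreover,
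\[
\bigl|\hat p(\theta)^n-e^{-n\theta\cdot\cQ\theta/2}\bigr|\leq Cn|\theta|^{2+\delta}e^{-cn|\theta|^2}.
\]
For $d=2$, integration yields $p_n(0)=(2\pi n\sqrt{\det\cQ})^{-1}+O(n^{-1-\delta/2})$, and \eqref{gn} follows.

By Doob's inequality, $\rP(\max_{j\leq n}|X_j|>\rho)\leq Cn/\rho^2$. Summing over $n\leq\rho$, we get $G_D(x,x)\geq g_{\lfloor\rho\rfloor}-C$ in the situation of \eqref{Glow}. Since also $G_D(x,x)\geq1$, this proves \eqref{Glow}.

Finally, let $h$ be as in \eqref{var} and $y\notin D$. The Cauchy--Schwarz inequality in Fourier space gives
\[
h(x)^2=\bigl(h(x)-h(y)\bigr)^2\leq\cE(h)\int_{[-\pi,\pi]^d}\frac{|e^{i\theta\cdot x}-e^{i\theta\cdot y}|^2}{1-\hat p(\theta)}\,\frac{\dd\theta}{(2\pi)^d}.
\]
The integrand is at most $C\min(|\theta|^{-2},|x-y|^2)$, which proves \eqref{Gup}.
\end{proof}

\subsection{The range}

\begin{lemma}\label{lem:range}
For all $n\geq0$,
\[
\rE R_n\leq\frac{2n+1}{g_n},\qquad\rE\frac1{R_n}\leq\frac{2g_n}{n+1}.
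\]
\end{lemma}

\begin{proof}
By the strong Markov property, the expected number of visits to $y$ up to time $2n$ is at least $\rP(T_y\leq n)\,g_n$. Summing over $y$ gives the first bound. For the second, let $J$ be the number of pairs $(i,j)\in\{0,\dots,n\}^2$ with $X_i=X_j$. The Cauchy--Schwarz inequality for the numbers of visits gives $(n+1)^2\leq R_nJ$, and $\rE J\leq2(n+1)g_n$.
\end{proof}

\section{Convex interactions and the square well}\label{app:convex}

We complete the proof of Lemma~\ref{lem:odds}. Let $f$ be the density of $\phi_x$ given $\cA=A$, and let $\sigma^2$ be its variance. By definition,
\[
w_x(A)=\frac\eps{2a}\int_{-a}^af(t)\,\dd t,
\]
which is read as $\eps f(0)$ when $a=0$. Marginals of log-concave densities are log-concave \cite{Pr}. So $f$ is even and log-concave, and hence nonincreasing on $[0,\infty)$.

We first show that
\begin{equation}\label{logconc}
\frac{c\,\eps}{a+\sigma}\leq w_x(A)\leq\frac{C\,\eps}{a+\sigma}.
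\end{equation}
The average of $f$ over $[-a,a]$ is at least its average over $[-a-2\sigma,a+2\sigma]$. The latter interval has mass at least $3/4$ by Chebyshev's inequality, and the lower bound follows. The average over $[-a,a]$ is also at most $\min(1/(2a),f(0))$, so the upper bound follows from the known estimate $f(0)\leq C/\sigma$ \cite{He}. To prove this estimate, put $t_0=1/f(0)$. Then $2t_0f(t_0)\leq1$, so $f(t_0)\leq f(0)/2$. By log-concavity, $f(t)\leq f(0)2^{-|t|/t_0}$ for $|t|\geq t_0$, and hence $\sigma^2\leq Ct_0^2$.

It remains to compare $\sigma^2$ with $G_D(x,x)$. Condition further on $(\phi_y)_{y\in A}$, whose values lie in $[-a,a]$. The field on $D$ then has a density proportional to $e^{-H}$. For $h$ supported in $D$,
\[
\partial_h^2H=\tfrac12\sum_{y,z}p(y-z)V''(\phi_y-\phi_z)\bigl(h(y)-h(z)\bigr)^2 .
\]

Suppose $V''\leq1$. We use the Cram\'er--Rao argument. Integration by parts, which is allowed since $H$ grows at least linearly and $\nabla H$ at most linearly, gives
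\[
\operatorname{Cov}(\phi_x,\partial_hH)=h(x),\qquad\operatorname{Var}(\partial_hH)=\rE\,\partial_h^2H\leq\cE(h).
\]
By the Cauchy--Schwarz inequality and \eqref{var}, the conditional variance of $\phi_x$ is at least $G_D(x,x)$. Thus $\sigma^2\geq G_D(x,x)$.

Suppose $V''\geq1$. The Brascamp--Lieb inequality \cite{BL} states that if the Hessian of $H$ is bounded below by a fixed positive definite matrix, then the covariance is bounded above by its inverse. So the conditional variance of $\phi_x$ is at most $G_D(x,x)$. For convex $V$, the conditional mean of $\phi_x$ is nondecreasing in the values of the field outside $D$, by the FKG inequality for the heights (see \cite{Fu}). By symmetry it equals $\pm a$ when all these values equal $\pm a$. It therefore lies in $[-a,a]$, and $\sigma^2\leq G_D(x,x)+a^2$.

Together with \eqref{logconc}, these two bounds prove Lemma~\ref{lem:odds}. \qed

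\begin{remark}
The lower bound on the variance for non-Gaussian fields (Theorem 2.1 of \cite{BV}) also follows. Let $d=2$ and $V''\leq1$, and let $\Lambda$ contain the ball of radius $\eps^{-1/4}$ around $0$. By point 3 of Theorem~\ref{thm:pinned}, this ball lies in $\cD$ with probability at least $1/2$ for small $\eps$. For either type of pinning, the variance of $\phi_0$ is then at least $\nu_\Lambda(G_\cD(0,0))\geq c|\log\eps|$, by \eqref{Glow}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BB} E.~Bolthausen and D.~Brydges, Localization and decay of correlations for a pinned lattice free field in dimension two, in \emph{State of the Art in Probability and Statistics}, IMS Lecture Notes Monogr. Ser. 36 (2001), 134--149.
\bibitem{BV} E.~Bolthausen and Y.~Velenik, Critical behavior of the massless free field at the depinning transition, \emph{Comm. Math. Phys.} 223 (2001), 161--203; arXiv:math/0010291.
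\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem{DV} J.-D.~Deuschel and Y.~Velenik, Non-Gaussian surface pinned by a weak potential, \emph{Probab. Theory Related Fields} 116 (2000), 359--377.
\bibitem{DMRR} F.~Dunlop, J.~Magnen, V.~Rivasseau and P.~Roche, Pinning of an interface by a weak potential, \emph{J. Statist. Phys.} 66 (1992), 71--98.
\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.
\bibitem{Fu} T.~Funaki, Stochastic interface models, in \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1869, Springer (2005), 103--274.
\bibitem{He} D.~Hensley, Slicing convex bodies---bounds for slice area in terms of the body's covariance, \emph{Proc. Amer. Math. Soc.} 79 (1980), 619--625.
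\bibitem{IV} D.~Ioffe and Y.~Velenik, A note on the decay of correlations under $\delta$-pinning, \emph{Probab. Theory Related Fields} 116 (2000), 379--389.
\bibitem{KMZ} E.~Kosygina, T.~S.~Mountford and M.~P.~W.~Zerner, Lyapunov exponents of Green's functions for random potentials tending to zero, \emph{Probab. Theory Related Fields} 150 (2011), 43--59.
\bibitem{LS} T.~M.~Liggett and J.~E.~Steif, Stochastic domination: the contact process, Ising models and FKG measures, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 223--243.
\bibitem{Pr} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{Sc} F.~Schweiger, Pinning for the critical and supercritical membrane model, arXiv:2005.14701.
\bibitem{Ve} Y.~Velenik, Localization and delocalization of random interfaces, \emph{Probab. Surv.} 3 (2006), 112--169.
\end{thebibliography}

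\end{document}
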